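# Local martingales as mixtures of bounded martingales: any dimension, and continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prokaj and Ruf proved that an $\mathbb R^d$-valued discrete-time local martingale is a martingale with all moments under an equivalent measure of density at most $1+\varepsilon$. We strengthen the conclusion. The original measure is a countable mixture of martingale measures under which the process is bounded at each time, and the first has weight above $1-\varepsilon$. Moreover, any sufficiently rare adapted events can be deleted outright. For countably many local martingales we give a necessary and sufficient condition for these conclusions. We also extend them to piecewise constant $\sigma$-martingales in continuous time, and show that piecewise constancy is necessary. Finally, every real $\sigma$-martingale is a local martingale under an equivalent measure of density at most $1+\varepsilon$.

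## 1. Introduction

### Previous results

Let $S$ be an $\mathbb R^d$-valued local martingale with time set $\mathbb N_0$. It is a true martingale under some $Q\sim P$. This follows from the fundamental theorem of asset pricing [2, 15, 16]. Direct proofs were given by Kabanov [8] and by Prokaj and Rásonyi [11]. For approximation in total variation see also [9, 13]. The strongest result I know is the following.

**Theorem (Prokaj–Ruf [12]).** *For every $\varepsilon>0$ there is $Q\sim P$ with $Q\le(1+\varepsilon)P$ such that $S$ is a $Q$-martingale and $E_Q|S_t|^p<\infty$ for all $t,p\in\mathbb N_0$.*

Their proof makes any given adapted sequence integrable. It relies on finite dimension and on backward induction over finitely many dates.

Outside this setting there are known obstructions. With countably many assets, absence of asymptotic arbitrage need not give a martingale measure [1]. In continuous time, a two-dimensional $\sigma$-martingale need not have an equivalent local martingale measure [4, Example 2.3]. Ruf [14] characterises the martingale property, under the original measure, for piecewise constant local martingales with a bounded number of jumps.

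### New results

Let $(\mathcal G_n)_{n\ge0}$ be a filtration and $\mathcal M$ a set of probability measures $Q\ll P$. We study three properties. Each is required for every $\varepsilon\in(0,1)$ and every real $(\mathcal G_n)$-adapted sequence $(Y_n)$.

* **(D) Deletion.** There are numbers $\delta_n>0$ such that, whenever $B_n\in\mathcal G_n$ and $P(B_n)\le\delta_n$ for all $n$, some $Q\in\mathcal M$ satisfies $Q\le(1+\varepsilon)P$ and $Q(\bigcup_nB_n)=0$.
* **(M) Mixture.** $P=\sum_{m\ge1}\lambda_mP_m$, where $P_m\in\mathcal M$, $\lambda_m>0$, $\lambda_1>1-\varepsilon$, and $Y_n\in L^\infty(P_m)$ for all $m,n$.
* **(E) Equivalent measure.** Some $Q\in\mathcal M$ satisfies $Q\sim P$, $Q\le(1+\varepsilon)P$ and $E_Q|Y_n|<\infty$ for all $n$.

The Prokaj–Ruf theorem follows from (E) with $Y_n=e^{|S_n|}$.

**Definition.** A linear space $K$ of real random variables is *fair* if $Eg\le0$ whenever $g$ is an a.s. limit of elements of $K$, takes values in $(-\infty,\infty]$, and satisfies $Eg^-<\infty$.

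**Theorem A (any dimension).** *Let $(S^i)_{i\in I}$ be a finite or countable family of real local martingales for $(\mathcal F_t)_{t\in\mathbb N_0}$. Let $\mathcal G_t=\mathcal F_t$, and let $\mathcal M$ consist of the $Q\ll P$ under which every $S^i$ is a martingale. For $t\ge1$, let $K_t$ be the space of finite sums $\sum_i h^i\Delta S^i_t$ with $\mathcal F_{t-1}$-measurable $h^i$. Then each of (D), (M), (E) holds if and only if every $K_t$ is fair.*

*The space $K_t$ is fair in each of the following cases:*

1. *$I$ is finite.*
2. *Every $k\in K_t$ has a symmetric law.*
3. *There are $p>1$ and a finite $\mathcal F_{t-1}$-measurable $C\ge1$ such that $E[|k|^p\mid\mathcal F_{t-1}]^{1/p}\le C\,E[|k|\mid\mathcal F_{t-1}]$ for all $k\in K_t$.*

By case 1, the stronger conclusions (D) and (M) hold under exactly the hypotheses of [12].

Cases 2 and 3 cover local martingales in any separable Banach space whose increments have symmetric or log-concave conditional laws. Indeed, real log-concave laws satisfy $\|k\|_2\le C\|k\|_1$ with a universal $C$. Apply the theorem to a countable norming family of functionals, with $Y_t=e^{\|S_t\|}$.

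In continuous time we assume the usual conditions and write $H\bullet S$ for the stochastic integral. A semimartingale $S$ is a *$\sigma$-martingale* if $\varphi\bullet S$ is an $\mathcal H^1$-martingale for some predictable $\varphi$ with values in $(0,1]$. This is one of the standard equivalent definitions [4, 6]. Every local martingale is a $\sigma$-martingale. As in [12], the initial value of a local martingale need not be integrable.

A *step process* is a càdlàg process that has finitely many jumps on bounded intervals and is constant between them.

**Theorem B (continuous time).** *Let $S$ be an $\mathbb R^d$-valued step $\sigma$-martingale. Let $\Lambda$ be the compensator of $N_t=\#\{0<s\le t:\Delta S_s\ne0\}$. Let $\sigma_0\le\sigma_1\le\cdots$ be bounded stopping times with $\Lambda_{\sigma_n}\in L^\infty$. Put $\mathcal G_n=\mathcal F_{\sigma_n}$, and let $\mathcal M$ consist of the $Q\ll P$ under which every $S^{\sigma_n}$ is a martingale. Then (D), (M) and (E) hold.*

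*In particular, suppose $\Lambda_t\in L^\infty$ for each $t$. Then for every $\varepsilon>0$, $S$ is a martingale under some $Q\sim P$ with $Q\le(1+\varepsilon)P$ and*
$$E_Q\exp\Big(\sup_{s\le t}|S_s|\Big)<\infty\qquad\text{for all }t.$$

Such times $\sigma_n\uparrow\infty$ always exist, because $\Lambda$ is locally bounded. A discrete-time process has $\Lambda_t\le t$, so Theorem B also contains the Prokaj–Ruf theorem. It further covers all step $\sigma$-martingales with bounded jump intensity, for which the number of jumps before time $t$ is typically unbounded.

Section 7 shows that step paths are necessary for (E), and that boundedness of $\Lambda_t$ cannot be weakened to a tail condition. For arbitrary paths we have the following result.

**Theorem C (arbitrary paths).** *Let $S$ be a real $\sigma$-martingale and $\varepsilon>0$. There is $Q\sim P$ with $Q\le(1+\varepsilon)P$ under which $S$ is a local martingale.*

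Delbaen and Schachermayer proved that "no free lunch with vanishing risk" (NFLVR) is equivalent to the existence of an equivalent $\sigma$-martingale measure [4]. For locally bounded $S$ it is equivalent to the existence of an equivalent local martingale measure [3]. Theorem C and [4] remove local boundedness in dimension one.

**Corollary.** *A real semimartingale satisfies NFLVR if and only if it has an equivalent local martingale measure.*

Both Theorem C and the corollary fail in dimension two, by [4, Example 2.3].

To my knowledge, Theorems A–C are new, apart from (E) in the finite-dimensional discrete-time setting of [12].

## 2. Fair spaces

Call $W$ *centred given $\mathcal G$* if $E[|W|\mid\mathcal G]<\infty$ and $E[W\mid\mathcal G]=0$ a.s., in the sense of generalised conditional expectations. The increment $\Delta S_t$ of a discrete-time local martingale is centred given $\mathcal F_{t-1}$; see [12, Section 2].

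A real centred variable has $EW^+=EW^-$ in $[0,\infty]$. Hence
$$W\text{ centred and }EW^-<\infty\quad\Longrightarrow\quad W\in L^1\text{ and }EW=0.\tag{1}$$

Let $\overline K$ denote closure in probability, and put $V(K)=\overline K\cap L^1$.

**Lemma 1.** *Let $K$ be fair.*

*(a) $\overline K$ is fair, and $Ev=0$ for all $v\in V(K)$.*

*(b) Let $r$ be a random variable lying between two positive constants, with $E[rv]=0$ for all $v\in V(K)$. Then $K$ is fair under $rP/Er$, and $V(K)$ is the same under both measures.*

*Proof.* (a) If $v_n\in\overline K$ and $v_n\to g$ a.s., choose $k_n\in K$ with $P(|k_n-v_n|>2^{-n})\le2^{-n}$. Then $k_n\to g$ a.s., so $\overline K$ is fair. Apply this to the constant sequences $\pm v$.

(b) The two measures have the same null sets and the same integrable variables. If $g$ is a limit as in the definition, fairness under $P$ gives $g\in L^1$. Thus $g\in V(K)$ and $E[rg]=0$. ∎

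The next lemma replaces the finite-dimensional optimisation in [12]. We use [3, Lemma A1.1]: for nonnegative random variables $f_n$, there are $\tilde f_n\in\operatorname{conv}(f_n,f_{n+1},\dots)$ converging a.s. in $[0,\infty]$.

**Lemma 2.** *Let $K\subset L^0(\mathcal H)$ be fair and $\eta>0$. There is $\delta>0$ with the following property. For every $\mathcal H$-measurable $u$ with $0\le u\le1$ and $Eu\ge1-\delta$, there is an $\mathcal H$-measurable $y$ such that*
$$0\le y\le u,\qquad Ey\ge1-\eta,\qquad E[yv]=0\quad\text{for all }v\in V(K).$$

*Proof.* Write $V=V(K)$. The functional
$$p_u(f)=\inf_{v\in V}E[u(f-v)^+]$$
is sublinear on $L^1(\mathcal H)$, and $0\le p_u(f)\le E[uf^+]$. By Hahn–Banach there is a linear $\ell\le p_u$ with $\ell(1)=p_u(1)$. It is continuous, so $\ell(f)=E[yf]$ for some $y\in L^\infty(\mathcal H)$. Testing with $\pm1_A$ gives $0\le y\le u$. Testing with $\pm v$ gives $E[yv]=0$. Also $Ey=p_u(1)$.

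It remains to show that $p_u(1)\ge1-\eta$ when $Eu$ is close enough to $1$. Otherwise there are $[0,1]$-valued $u_n$ and $v_n\in V$ with
$$E(1-u_n)\le2^{-n},\qquad E[u_n(1-v_n)^+]<1-\eta.$$
Then $\underline u_n=\inf_{m\ge n}u_m\uparrow1$ a.s. Applying the quoted lemma twice gives finitely supported convex weights $(c_{nm})_{m\ge n}$ such that, a.s. in $[0,\infty]$,
$$a_n=\sum_mc_{nm}(1-v_m)^+\to a,\qquad b_n=\sum_mc_{nm}(1-v_m)^-\to b.$$
Since $E[\underline u_na_n]\le1-\eta$, Fatou's lemma gives $Ea\le1-\eta$. Therefore
$$\sum_mc_{nm}v_m=1-a_n+b_n\longrightarrow g:=1-a+b,$$
with $g^-\le a$ and $Eg\ge\eta$. This contradicts Lemma 1(a). ∎

We also need a variant of the classical closedness lemma of arbitrage theory; compare [15].

**Lemma 3.** *Let $W$ be $\mathbb R^d$-valued and centred given $\mathcal G$. Let $h_n$ be $\mathcal G$-measurable, and suppose $\langle h_n,W\rangle\to g$ a.s. in $(-\infty,\infty]$. Then $g=\langle h,W\rangle$ for some $\mathcal G$-measurable $h$. Consequently, by (1), the space of all such $\langle h,W\rangle$ is fair.*

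*Proof.* Let $\kappa_\omega$ be a regular conditional law of $W$ given $\mathcal G$, and $L_\omega$ the linear span of its support. The orthogonal projection $\Pi_\omega$ onto $L_\omega$ is $\mathcal G$-measurable, since $L_\omega$ is the range of the matrix $\int xx^\top(1+|x|^2)^{-1}\kappa_\omega(dx)$. As $\Pi W=W$ a.s., we may replace $h_n$ by $\Pi h_n$.

For almost every $\omega$, the law $\kappa_\omega$ has mean zero, and $\langle h_n(\omega),x\rangle$ converges in $(-\infty,\infty]$ for $\kappa_\omega$-a.e. $x$. Fix such an $\omega$.

Suppose $(h_n)$ is unbounded. Along a subsequence, $|h_n|\to\infty$ and $h_n/|h_n|$ tends to a unit vector $e\in L_\omega$. Then $\langle e,x\rangle\ge0$ for $\kappa_\omega$-a.e. $x$. Mean zero forces equality a.e., so $e\perp L_\omega$, a contradiction.

Thus $(h_n)$ is bounded. The difference of two cluster points lies in $L_\omega$ and is orthogonal to $\kappa_\omega$-a.e. $x$, so it is zero. Hence $h=\lim h_n$ exists a.s. ∎

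## 3. Construction of the measures

Let $(\mathcal H_n)_{n\ge0}$ be a filtration. For $n\ge1$, let $K_n\subset L^0(\mathcal H_n)$ be a fair space that is stable under multiplication by bounded $\mathcal H_{n-1}$-measurable variables. Then $V_n=V(K_n)$ is stable in the same way. Call $z\in L^\infty$ *neutral* if $E[zv]=0$ for all $v\in\bigcup_nV_n$.

**Proposition 4.** *Let $(R_n)$ be a finite, nonnegative, $(\mathcal H_n)$-adapted sequence. Suppose $\mathcal M$ contains $zP/Ez$ whenever $z\ge0$ is neutral, $Ez>0$, and $E[zR_n]<\infty$ for all $n$. Then (D), (M) and (E) hold for $(\mathcal H_n)$ and $\mathcal M$.*

*Proof.* **Step 1.** We claim that for each $\eta\in(0,1)$ there are $\delta_n>0$ as follows. If $B_n\in\mathcal H_n$ and $P(B_n)\le\delta_n$ for all $n$, there is a neutral $z$ with
$$0\le z\le1,\qquad Ez\ge1-\eta,\qquad z=0\text{ on }\bigcup_nB_n.\tag{2}$$

Put $\delta_0=\eta/2$. Choose $\delta_n$ recursively so that Lemma 2 holds for $K_n$ with $(\delta_{n-1},2\delta_n)$ in place of $(\eta,\delta)$.

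Fix a horizon $T\in\mathbb N$, set $u_T=1_{B_T^c}$, and work backwards. Suppose $u_n$ is $\mathcal H_n$-measurable and $[0,1]$-valued, with $Eu_n\ge1-2\delta_n$. Lemma 2 gives an $\mathcal H_n$-measurable $y_n$, orthogonal to $V_n$, with $0\le y_n\le u_n$ and $Ey_n\ge1-\delta_{n-1}$. Set
$$e_{n-1}=E[y_n\mid\mathcal H_{n-1}],\qquad u_{n-1}=1_{B_{n-1}^c}\,e_{n-1}.$$
Then $Eu_{n-1}\ge1-2\delta_{n-1}$, so the recursion continues down to $u_0$.

Now work forwards, with the convention $0/0=0$:
$$Z_0=u_0,\qquad Z_n=\frac{Z_{n-1}}{e_{n-1}}\,y_n.$$
If $Z_{n-1}\le u_{n-1}$, the fraction lies in $[0,1]$, and so $Z_n\le u_n$. By induction, $(Z_n)_{n\le T}$ is a $[0,1]$-valued martingale with $Z_n\le u_n$, and $EZ_T=Eu_0\ge1-\eta$. For $0\le n\le T$,
$$E[Z_T1_{B_n}]=E[Z_n1_{B_n}]=0.$$
For $1\le n\le T$ and $v\in V_n$, stability of $V_n$ gives
$$E[Z_Tv]=E\Big[y_n\,\frac{Z_{n-1}}{e_{n-1}}\,v\Big]=0.$$
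Carry out this construction for every $T$. Any weak\* cluster point in $L^\infty$ of the resulting terminal variables is neutral and satisfies (2).

**Step 2: (D).** Use Step 1 with $\eta=\varepsilon/(1+\varepsilon)$. Given events with $P(B_n)\le\delta_n/2$, enlarge $B_n$ by a set $\{R_n>c_n\}$ of probability at most $\delta_n/2$. Then $Q=zP/Ez$ has the required properties.

**Step 3: (M).** Replace $Y_n$ by $|Y_n|+R_n$, and put $\theta=\varepsilon/2$. The variable $r_0=1$ is neutral by Lemma 1(a).

Suppose $r_{m-1}$ is neutral and $\theta^{m-1}\le r_{m-1}\le1$. By Lemma 1(b), Step 1 applies under $r_{m-1}P/Er_{m-1}$. Use it with $\eta=\theta$ and $B_n=\{Y_n>c_{m,n}\}$, for sufficiently large constants $c_{m,n}\ge1$. We obtain $y\in[0,1]$ such that $r_{m-1}y$ is neutral under $P$,
$$E[r_{m-1}y]\ge(1-\theta)Er_{m-1},$$
and $Y_n\le c_{m,n}$ on $\{y>0\}$ for all $n$. Set
$$z_m=(1-\theta)r_{m-1}y,\qquad r_m=r_{m-1}-z_m.$$
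Then $r_m$ is neutral, $\theta^m\le r_m\le1$, and $Ez_m>(1-\varepsilon)Er_{m-1}$. Hence $Er_m\le\varepsilon^m$, and $\sum_mz_m=1$ a.s. Take $\lambda_m=Ez_m$ and $P_m=z_mP/\lambda_m$.

**Step 4: (E).** Use Step 3 with $\varepsilon/(1+\varepsilon)$ in place of $\varepsilon$. Put $a_1=1$, and $a_m=1/\max_{n\le m}c_{m,n}$ for $m\ge2$. Then $z=\sum_ma_mz_m$ is neutral by dominated convergence. It satisfies $0<z\le1$ and $Ez\ge Ez_1>1/(1+\varepsilon)$. Finally,
$$E[zY_n]\le\sum_ma_mc_{m,n}\lambda_m<\infty,$$
because $a_mc_{m,n}\le1$ for $m\ge\max(n,2)$. Take $Q=zP/Ez$. ∎

## 4. Proof of Theorem A

**Fairness is sufficient.** By Borel–Cantelli there are constants $c_{i,t}>0$ such that $R_t=\sum_ic_{i,t}|S^i_t|$ is a.s. finite. Let $z\ge0$ be neutral, with $Ez>0$ and $E[zR_t]<\infty$ for all $t$. For $A\in\mathcal F_{t-1}$ put
$$A_l=A\cap\{E[|\Delta S^i_t|\mid\mathcal F_{t-1}]\le l\}.$$
Then $1_{A_l}\Delta S^i_t\in V(K_t)$, so $E[z1_{A_l}\Delta S^i_t]=0$. Dominated convergence gives $E[z1_A\Delta S^i_t]=0$. Thus $zP/Ez\in\mathcal M$, and Proposition 4 applies.

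**Fairness is necessary.** Let $k_n\in K_t$ converge a.s. to $g$, with $Eg^-<\infty$. Then $Y=\sup_nk_n^-$ is a.s. finite and $\mathcal F_t$-measurable.

Each of (D), (M), (E) gives, for every $\varepsilon>0$, a measure $Q=Z_\varepsilon P\in\mathcal M$ with $Z_\varepsilon\le1+\varepsilon$ and $E_QY<\infty$. For (D), delete $\{Y>c\}$ with $c$ large. For (M), take $P_1$ from a mixture with $\lambda_1>1/(1+\varepsilon)$.

Each $k_n$ is centred under $Q$, so $E_Qk_n=0$ by (1). Since $k_n\ge-Y$, Fatou's lemma gives $E_Qg\le0$. Therefore
$$E[Z_\varepsilon g^+]\le(1+\varepsilon)Eg^-.$$
Also $E|Z_\varepsilon-1|=2E(Z_\varepsilon-1)^+\le2\varepsilon$. Letting $\varepsilon\to0$ and using Fatou's lemma again gives $Eg^+\le Eg^-$.

**The three cases.** Case 1 is Lemma 3. In case 2, any limit $g$ has a symmetric law on $[-\infty,\infty]$, so $Eg^+=Eg^-$.

For case 3, let $k_n,g,Y$ be as above. Put $\mathcal G=\mathcal F_{t-1}$ and $s_n=E[|k_n|\mid\mathcal G]<\infty$. By Hölder's inequality,
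$$\frac{s_n}{2}=E[k_n^-\mid\mathcal G]\le\frac{s_n}4+Cs_n\,P(Y>s_n/4\mid\mathcal G)^{1-1/p}.$$
So $P(Y>s_n/4\mid\mathcal G)\ge(4C)^{-p/(p-1)}$ on $\{s_n>0\}$. Since $Y$ is finite, it follows that $\sup_ns_n<\infty$ a.s.

On $A_l=\{C\sup_ns_n\le l\}\in\mathcal G$, the sequence $(k_n)$ is bounded in $L^p$. Hence $E[g1_{A_l}]=\lim_nE[k_n1_{A_l}]=0$. Letting $l\to\infty$ gives $Eg=0$. ∎

## 5. Proof of Theorem B

We cut time into single predictable dates and open intervals. Within each interval, the process always has conditional probability at least $1/2$ of making no further move. We show that both kinds of piece give fair spaces.

Fix a predictable $\varphi$ with values in $(0,1]$ such that $M=\varphi\bullet S\in\mathcal H^1$. Integrals against $S$ are pathwise sums.

**Step 1: jumps are centred.** Let $\tau>0$ be a stopping time. Suppose some predictable set $\Gamma$ contains the graph of $\tau$ and no other jump time of $S$. We claim that $W=\Delta S_\tau1_{\{\tau<\infty\}}$ is centred given $\mathcal F_{\tau-}$.

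For $A\in\mathcal F_{\tau-}$ there is a bounded predictable $H$ with $H_\tau=1_A$ on $\{\tau<\infty\}$ [5, IV.67]. The $\mathcal H^1$-martingale $(H1_\Gamma)\bullet M$ has terminal value $1_A\varphi_\tau W$, where $\varphi_\infty=1$. So $\varphi_\tau W$ is integrable, with conditional mean zero. Since $\varphi_\tau$ is positive and $\mathcal F_{\tau-}$-measurable, the claim follows.

The claim applies to a predictable time, with $\Gamma$ its graph. It also applies to the successive jump times $\tau_m$ of any step $\sigma$-martingale, with $\Gamma=\,]\tau_{m-1},\tau_m]$.

**Step 2: the pieces.** Put $C_t=\Lambda_t+t$, $\rho_0=0$, and
$$\rho_j=\inf\{t:C_t-C_{t\wedge\rho_{j-1}}\ge1/2\}.$$
Each $\rho_j$, $j\ge1$, is predictable, being the début of a predictable set that contains its graph. Moreover,
$$\rho_{j-1}<\rho_j\le j/2,\qquad C_{\rho_j}\ge j/2,\qquad\Lambda_{\rho_j-}-\Lambda_{\rho_{j-1}}\le1/2.\tag{3}$$
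Define a filtration by $\mathcal H_{2j}=\mathcal F_{\rho_j}$ and $\mathcal H_{2j-1}=\mathcal F_{\rho_j-}$. Define
$$K_{2j-1}=\Big\{\sum_{\rho_{j-1}<s<\rho_j}\langle H_s,\Delta S_s\rangle:\ H\text{ predictable}\Big\},$$
$$K_{2j}=\big\{\langle h,\Delta S_{\rho_j}\rangle:\ h\text{ is }\mathcal F_{\rho_j-}\text{-measurable}\big\}.$$
Each $K_n$ lies in $L^0(\mathcal H_n)$ and is stable under multiplication by $\mathcal H_{n-1}$-measurable variables. By Step 1 and Lemma 3, $K_{2j}$ is fair.

**Step 3: $K_{2j-1}$ is fair.** The step $\sigma$-martingale $S'=1_{]\rho_{j-1},\rho_j[}\bullet S$ has finitely many jumps. Let $\tau_1,\tau_2,\dots$ be its jump times, equal to $\infty$ once they are exhausted. Put $\tau_0=0$ and $W_m=\Delta S'_{\tau_m}1_{\{\tau_m<\infty\}}$.

By (3), the jump-counting process $N'$ of $S'$ has a compensator of total mass at most $1/2$. Hence the events $A_m=\{\tau_{m+1}=\infty\}$, which increase to $\Omega$, satisfy
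$$P(A_m\mid\mathcal F_{\tau_m})\ge1-E[N'_\infty-N'_{\tau_m}\mid\mathcal F_{\tau_m}]\ge\tfrac12.\tag{4}$$

Let $k_n=\sum_i\langle H^n_{\tau_i},W_i\rangle\in K_{2j-1}$ converge a.s. to $g$, with $Eg^-<\infty$. Terms with $\tau_i=\infty$ are zero. Put
$$X^n_m=\sum_{i\le m}\langle H^n_{\tau_i},W_i\rangle.$$
On $A_m$ we have $X^n_m=k_n$. The event where $(X^n_m)_n$ fails to converge in $(-\infty,\infty]$ belongs to $\mathcal F_{\tau_m}$ and meets $A_m$ in a null set. By (4) it is null.

Let $X_m=\lim_nX^n_m$. Then $X_m=g$ on $A_m$, and (4) gives
$$X_m^-\le2E[X_m^-1_{A_m}\mid\mathcal F_{\tau_m}]\le2E[g^-\mid\mathcal F_{\tau_m}].\tag{5}$$

We show by induction that $X_m$ is integrable with mean zero. This holds for $X_0=0$. If it holds for $m-1$, then
$$\langle H^n_{\tau_m},W_m\rangle\to X_m-X_{m-1}\quad\text{a.s. in }(-\infty,\infty].$$
By Step 1 and Lemma 3, the limit is finite and centred given $\mathcal F_{\tau_m-}$. Its negative part is integrable by (5), so (1) completes the induction.

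Finally, $X_m\to g$ a.s., and $(X_m^-)$ is uniformly integrable by (5). Fatou's lemma gives $Eg\le0$.

**Step 4: conclusion.** Put
$$R_{2j}=|S_0|+\sum_{0<s\le\rho_j}|\Delta S_s|,\qquad R_{2j-1}=0.$$
Let $z\ge0$ be neutral, with $Ez>0$ and $E[zR_n]<\infty$ for all $n$. Set $Q=zP/Ez$.

For bounded predictable $H$, let $H^l=H1_{\{\varphi\ge1/l\}}$. Then $(H^l\bullet S)_{\rho_j}$ is a sum of elements of $K_1,\dots,K_{2j}$. Each summand is $P$-integrable, being the integral of a bounded predictable process against $M$. Neutrality gives $E_Q(H^l\bullet S)_{\rho_j}=0$.

Let $l\to\infty$, using a multiple of $R_{2j}$ as majorant. We get $E_Q(H\bullet S)_{\rho_j}=0$ for every bounded predictable $H$. Thus every $S^{\rho_j}$ is a $Q$-martingale.

Each $C_{\sigma_n}$ is bounded. By (3), there are integers $j(0)<j(1)<\cdots$ with $\sigma_n\le\rho_{j(n)}$. Hence $Q\in\mathcal M$, and Proposition 4 gives (D), (M) and (E) for $(\mathcal H_n)$. Since $\mathcal G_n\subset\mathcal H_{2j(n)}$, they hold for $(\mathcal G_n)$.

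For the last assertion of the theorem, take $\sigma_n=n$ and $Y_n=\exp(\sup_{s\le n}|S_s|)$. ∎

## 6. Proof of Theorem C

We change the jump compensator, a method used in [4, 7] to produce $\sigma$-martingale measures. The point specific to dimension one is that large positive and negative jumps can be cancelled against each other. What remains is controlled by the drift, which is locally integrable.

Use the truncation function $x1_{\{|x|\le1\}}$. Let $\mu$ be the jump measure of $S$, let $\nu(dt,dx)=F_t(dx)\,dA_t$ be its compensator, and let $b\bullet A$ be the first characteristic. Here $A$ is finite, increasing and predictable, and $\int_0^t|b|\,dA<\infty$.

We use the standard criterion [6, II.2.29 and III.6.35; 10]. The process $S$ is a $\sigma$-martingale if and only if, $P\otimes dA$-a.e.,
$$\int_{|x|>1}|x|\,F(dx)<\infty,\qquad b+\int_{|x|>1}x\,F(dx)=0.\tag{6}$$
It is a local martingale if and only if, in addition, $(|x|1_{\{|x|>1\}})*\nu_t<\infty$ a.s. for all $t$. After changing $b$ and $F$ on a predictable null set, we may assume that (6) holds everywhere.

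**Step 1: balanced large jumps.** Put
$$a^\pm=\int_{\pm x>1}|x|\,F(dx),\qquad m=a^+\wedge a^-,\qquad w(x)=\frac m{a^+}1_{\{x>1\}}+\frac m{a^-}1_{\{x<-1\}},$$
with $0/0=0$. Then $0\le w\le1$, and
$$\int xw\,dF=0,\qquad\int|x|w\,dF=2m,\qquad\int_{|x|>1}|x|(1-w)\,dF=|a^+-a^-|=|b|.\tag{7}$$

**Step 2: where to thin them.** Choose $\delta\in(0,1/2]$ with $e^{2\delta}\le1+\varepsilon$. The predictable increasing process $G=w*\nu$ is finite, since $w\le1_{\{|x|>1\}}$. By dominated convergence, for each $n\ge1$ there is a constant $L_n$ such that $G^n=1_{\{m>L_n\}}\bullet G$ satisfies
$$P(G^n_n>\delta2^{-n})\le2^{-n}.$$
Define the predictable set
$$D=\bigcup_{n\ge1}\big(\{m>L_n\}\cap\{G^n\le\delta2^{-n}\}\big).$$
Then
$$\int_0^\infty1_D\,dG\le\sum_n\int_0^\infty1_{\{G^n\le\delta2^{-n}\}}\,dG^n\le\delta.$$
By Borel–Cantelli, almost surely $m1_{D^c}\le L_n$ on $[0,n]$ for all large $n$.

Put $\theta=1_D\,m/(1+m)$ and $u=\theta w$. Then $0\le u<1$ and $u*\nu_\infty\le\delta$. Also $(1-\theta)m\le1+m1_{D^c}$, so $(1-\theta)m$ is pathwise bounded on bounded intervals. By (7),
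$$\big(|x|1_{\{|x|>1\}}(1-u)\big)*\nu_t=\int_0^t\big(|b|+2(1-\theta)m\big)\,dA<\infty.\tag{8}$$

**Step 3: the density.** Let $U=u*\mu$ and $\widehat U=u*\nu$. The process $\gamma=(1-\Delta\widehat U)^{-1}$ is predictable, with values in $[1,2]$. Put
$$X=-\gamma\bullet(U-\widehat U).$$
This is a martingale of integrable total variation, with $X\le2\delta$ and
$$1+\Delta X=\gamma(1-\Delta U)>0.$$
Its stochastic exponential $Z$ satisfies $0<Z\le e^X\le1+\varepsilon$, so $Z$ is a bounded martingale. Moreover $Z_\infty>0$, because $X$ has finite total variation and $\Delta X>-1$. Set $Q=Z_\infty P$.

**Step 4: the new characteristics.** The martingale $Z$ has no continuous martingale part. At jump times of $S$,
$$Z_t/Z_{t-}=\gamma_t\big(1-u(t,\Delta S_t)\big).$$
Since $u=0$ for $|x|\le1$, Girsanov's theorem [6, III.3.24] gives
$$F^Q=\gamma(1-u)F,\qquad b^Q=b+\int_{|x|\le1}(\gamma-1)x\,F(dx).$$
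Where $\gamma>1$ we have $\Delta A>0$, and there $b=\int_{|x|\le1}x\,F(dx)$ by [6, II.2.14]. Thus $b^Q=\gamma b$ in all cases. By (6) and (7),
$$b^Q+\int_{|x|>1}x\,F^Q(dx)=\gamma\Big(b+\int_{|x|>1}x\,F(dx)\Big)=0.$$
By (8) and $\gamma\le2$, we also have $(|x|1_{\{|x|>1\}})*\nu^Q_t<\infty$ for all $t$. Hence $S$ is a $Q$-local martingale. ∎

## 7. Sharpness

**Fairness can fail in Hilbert space.** Let $P(U=j)=2^{-j}$ for $j\ge1$, and let $\xi$ be an independent symmetric sign. Take $\mathcal F_0$ trivial, and reveal $U$ at time 1 and $\xi$ at time 2. With $(e_j)$ the standard basis of $\ell^2$, put
$$S_0=0,\qquad S_1=e_U-Ee_U,\qquad S_t=S_1+2^U\xi e_1\quad(t\ge2).$$
This is a local martingale. A martingale measure $Q\ll P$ would have to preserve the law of $U$. Then $E_Q\|\Delta S_2\|=\infty$, so no such measure exists.

**No tail condition can replace $\Lambda_t\in L^\infty$.** Let $S_0=1$ and $p_n\in(0,1/2]$. At time $1-2^{-n}$, $n\ge1$, if $S$ is still positive, multiply it by $1/p_n$ with probability $p_n$, and otherwise send it to $0$.

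In its natural filtration, $S$ is a step local martingale with $\Lambda_1=N_1$. The tail $P(\Lambda_1>n)=p_1\cdots p_n$ can be made smaller than any given positive sequence. Yet $S_1=0$ a.s., so $S$ is not a martingale under any $Q\ll P$.

**Step paths are necessary for (E).** This holds even without a bound on the density. The proof is a doubling strategy, and it applies to each coordinate of a vector process.

**Proposition 5.** *Let $S$ be real, càdlàg and adapted on $[0,T]$. Suppose that for every finite $\mathcal F_T$-measurable $Y$ there is a martingale measure $Q\sim P$ for $S$ with $E_Q|Y|<\infty$. Then $S$ is a.s. a step process.*

*Proof.* Let $J_n$ be the number of nonzero increments of $S$ along the $n$th dyadic partition of $[0,T]$. Then $J_n$ increases to a limit $J$. By right-continuity, the path is a step function on $\{J<\infty\}$. Put $B=\{J=\infty\}$.

Fix $r\ge1$. Choose an integer $L$, and then $n$, such that
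$$P(L<J<\infty)\le2^{-r},\qquad P(B\cap\{J_n<L+r\})\le2^{-r}.$$
For $1\le i\le r$, let $\xi_i$ be the $(L+i)$th nonzero increment along the $n$th partition, or $0$ if there is none.

The $2^r$ events $\{s_i\xi_i<0\text{ for all }i\}$, indexed by $s\in\{-1,1\}^r$, are disjoint. Fix $s$ for which this event has probability at most $2^{-r}$. Choose positive constants $c_1,\dots,c_r$ successively so that
$$P\Big(\xi_i\ne0,\ \ c_i|\xi_i|<r+\sum_{l<i}c_l|\xi_l|\Big)\le\frac{2^{-r}}r.$$
Set
$$k_r=\sum_{i=1}^rc_is_i\xi_i\,1_{\{s_l\xi_l<0\text{ for all }l<i\}}.$$
This is the gain of a bounded simple predictable strategy: hold $c_is_i$ while exactly $L+i-1$ nonzero increments have occurred, and stop at the first win.

Outside an event of probability at most $4\cdot2^{-r}$, we have $k_r=0$ on $B^c$ and $k_r\ge r$ on $B$. By Borel–Cantelli, almost surely $k_r\to0$ on $B^c$ and $k_r\to\infty$ on $B$.

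In particular $Y=\sup_rk_r^-$ is a.s. finite. Take the corresponding $Q$. Since $E_Qk_r=0$ and $k_r\ge-Y$, Fatou's lemma forces $Q(B)=0$. Hence $P(B)=0$. ∎
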